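\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\DeclareMathOperator*{\colim}{colim}
\newcommand\LEq{\operatorname{LEq}}
\newcommand\op{\mathrm{op}}
\newcommand\id{\operatorname{id}}
\newcommand\Id{\operatorname{Id}}
\newcommand\cof{\operatorname{cof}}
\newcommand\SSet{\mathbf{SSet}}
\newcommand\Set{\mathbf{Set}}
\newcommand\ca{\mathcal{A}}
\newcommand\cb{\mathcal{B}}
\newcommand\cc{\mathcal{C}}
\newcommand\cd{\mathcal{D}}
\newcommand\ce{\mathcal{E}}
\newcommand\cf{\mathcal{F}}
\newcommand\ci{\mathcal{I}}
\newcommand\cj{\mathcal{J}}
\newcommand\ck{\mathcal{K}}
\newcommand\cm{\mathcal{M}}
\newcommand\cp{\mathcal{P}}
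\newcommand\cs{\mathcal{S}}
\newcommand\cw{\mathcal{W}}
\newcommand\cx{\mathcal{X}}


\begin{document}
\title[Localizations of class-combinatorial model categories]
{Bousfield localizations of class-combinatorial model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every class-combinatorial model category is nice, which answers a question of Chorny and Rosick\'y. We deduce exact criteria for the localization with respect to a strongly class-accessible homotopy idempotent functor to exist and to be class-combinatorial. They require neither properness nor a simplicial structure.

For small simplicial presheaves on a complete category we construct left Bousfield localizations with respect to all sets of maps and to many proper classes. For small functors on locally presentable categories, the existence of all strongly class-accessible localizations is equivalent to Vop\v enka's principle. Over a pointed bicomplete category, such a localization is class-combinatorial whenever it exists. Counterexamples show that Smith's localization theorem fails in general, even for one map, and that the localization theorem of Chorny and Rosick\'y needs a size condition.
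\end{abstract}

\maketitle

\section{Introduction}

Class-combinatorial model categories were introduced by Chorny and Rosick\'y \cite{CR2} in order to carry J.~Smith's theory over to categories with a proper class of generators. The basic example is the category $\cp(\ca)$ of small simplicial presheaves on a complete simplicial category $\ca$, with the projective model structure of \cite{CD}.

The two localization theorems of \cite{CR2} concern a strongly class-accessible homotopy idempotent functor $L$ on a class-combinatorial model category $\ck$. Both assume that $\ck$ is simplicial, left proper and \emph{nice}; the last condition means that the weak equivalences are class-accessible and strongly accessibly embedded in $\ck^\to$. Theorem 3.10 there reduces the existence of the $L$-localization to a cosolution-set condition. Theorem 3.14 asserts that the $L$-localization exists and is class-combinatorial if, in addition, $\ck$ is right proper and the condition of Bousfield and Friedlander \cite{BF} holds:
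\begin{enumerate}
\item[(BF)] $L$-equivalences are stable under pullback along $L$-fibrations.
\end{enumerate}
Three questions were left open in \cite[2.5, 2.12, 2.14]{CR2}. Is every class-combinatorial model category nice? Is the cosolution-set condition in their version of Smith's theorem automatic? Is the resulting model category class-combinatorial?

Under (BF), the $L$-localization exists in any model category by a theorem of Stanculescu \cite{S}; a non-functorial variant of the construction is in \cite{BC}. Without (BF), Carmona \cite{Ca} obtains a right semimodel category, in which only maps with a fibrant codomain are factored into a trivial cofibration and a fibration. For a combinatorial $\ck$, Smith's theorem makes (BF) unnecessary \cite[2.6]{S}, and localizations with respect to proper classes are governed by large cardinals \cite{RT,CC,CG}. These results do not provide model structures on $\cp(\ca)$ when (BF) fails.

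In Theorem~\ref{nice} we show that every class-combinatorial model category is nice. Theorem~\ref{general} then removes niceness, properness and the simplicial structure from the localization theorems, and it says exactly when the localization is class-combinatorial. Under (BF), this happens if and only if the homotopy pullbacks $Y\times^h_{LY}LX$ have bounded size whenever $X$ and $Y$ do. This condition can fail (Example~\ref{lattice}), so it has to be added to \cite[3.14]{CR2}. It always holds in $\cp(\ca)$.

Our main results dispense with (BF) for small presheaves. Theorem~\ref{closed} constructs the left Bousfield localization of $\cp(\ca)$ with respect to every class having a \emph{closed presentation}, and in particular with respect to every set of maps. Theorem~\ref{pointed} shows that, for a pointed bicomplete $\ca$, every $L$-localization which exists is class-combinatorial. By Theorem~\ref{vp}, the existence of all $L$-localizations of small functors on locally presentable categories is equivalent to Vop\v enka's principle. Thus, under this principle, the full conclusion of \cite[3.14]{CR2} holds without (BF) for small functors on pointed simplicial sets or on spectra.

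The paper ends with examples which delimit these theorems and give negative answers to the second and the third question. An $L$-localization of $\cp(\ca)$ need not exist (Example~\ref{gap}), and for an unpointed $\ca$ it can exist without being class-combinatorial (Example~\ref{trees}). A proper simplicial class-combinatorial model category can even lack a localization with respect to a single map (Example~\ref{single}).

We work in G\"odel--Bernays set theory with global choice. Numbered references to \cite{CR1,CR2,RR,S} follow the arXiv versions.

\section{Weak equivalences and generating classes}

A category $\ck$ is \emph{class-locally $\lambda$-presentable} if it is complete, cocomplete and each object is a small $\lambda$-filtered colimit of $\lambda$-presentable ones. A functor is \emph{strongly class-$\lambda$-accessible} if it preserves $\lambda$-filtered colimits and $\lambda$-presentable objects. A morphism is \emph{$\lambda$-presentable} if its domain and codomain are. Morphisms of $\ck^\to$ will be called \emph{squares}.

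We use the following facts from \cite[2.3, 2.8]{CR1} and \cite[2.13]{AR}. Any set of objects of $\ck$ lies in a full locally $\lambda$-presentable subcategory whose inclusion preserves colimits and $\lambda$-presentable objects. Hence $\ck$, $\ck^\to$ and the category of composable pairs in $\ck$ are class-locally $\mu$-presentable for each regular $\mu\geq\lambda$, and presentability in them is detected pointwise. If $\lambda\vartriangleleft\nu$, each $\nu$-presentable object is a retract of a $\nu$-small $\lambda$-filtered colimit of $\lambda$-presentable ones, so strongly class-$\lambda$-accessible functors are strongly class-$\nu$-accessible. The relation $\vartriangleleft$ is transitive, $\lambda\vartriangleleft\lambda^+$, and every set of regular cardinals has a $\vartriangleleft$-upper bound.

Let $\cx$ be a class of objects of a category. An \emph{$\cx$-cover} of an object $Y$ is a set of morphisms from members of $\cx$ to $Y$ such that every morphism from a member of $\cx$ to $Y$ factors through one of them. The class $\cx$ is \emph{cone-coreflective} if every object has an $\cx$-cover. For classes of morphisms these terms refer to $\ck^\to$. A cone-coreflective class $\cc$ of $\lambda$-presentable morphisms in a cocomplete category generates a weak factorization system $(\cof(\cc),\cc^\square)$, by the small object argument of \cite{C}. This argument has $\lambda$ steps, each of which attaches the members of a $\cc$-cover. We call such a system \emph{class-$\lambda$-generated}.

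A weak factorization system is \emph{$\mu$-bounded} if each $\mu$-presentable morphism has a factorization with a $\mu$-presentable middle object. A model structure on a class-locally $\lambda$-presentable category is \emph{class-$\lambda$-combinatorial} \cite[2.1]{CR2} if both of its weak factorization systems are class-$\lambda$-generated and $\mu$-bounded for all regular $\mu\trianglerighteq\lambda$.

\begin{defi}
A class $\cc$ of $\lambda$-presentable morphisms in a class-locally $\lambda$-presentable category is \emph{uniformly cone-coreflective} if there is a cardinal $\nu_0$ such that every $\lambda$-presentable morphism has a $\cc$-cover with fewer than $\nu_0$ elements.
\end{defi}

\begin{lemma}\label{count}
Such a class $\cc$ is cone-coreflective, and $(\cof(\cc),\cc^\square)$ is $\nu$-bounded for every regular $\nu\geq\nu_0$ with $\lambda\vartriangleleft\nu$.
\end{lemma}
\begin{proof}
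Write a morphism $f$ as a retract of a $\lambda$-filtered colimit of $\lambda$-presentable morphisms $f_t$. Each square from a member of $\cc$ to $f$ factors through some $f_t\to f$, so covers of the $f_t$ together give a cover of $f$. If $f$ is $\nu$-presentable, we can take a $\nu$-small diagram and get a cover with fewer than $\nu$ elements. Since $\lambda<\nu$, the small object argument performed with these covers stays among $\nu$-presentable objects.
\end{proof}

\begin{rem}\label{up}
If a class-$\lambda$-generated system is $\lambda$-bounded, then it is $\nu$-bounded for all $\nu\vartriangleright\lambda$. Indeed, let $\cc$ consist of the $\lambda$-presentable members of the left class. The left half of a bounded factorization is a one-element $\cc$-cover, so \ref{count} applies.
\end{rem}

We call a class $\cw$ of morphisms \emph{$\mu$-approximable} if every square from a $\mu$-presentable morphism to a member of $\cw$ factors through a $\mu$-presentable member of $\cw$.

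\begin{rem}\label{approx}
If $\cw$ is $\mu$-approximable and closed under $\mu$-filtered colimits, then it is class-$\mu$-accessible and strongly accessibly embedded in $\ck^\to$. To see this, write $w\in\cw$ as a $\mu$-filtered colimit of $\mu$-presentable morphisms $a_t$, and factor each $a_t\to w$ through a $\mu$-presentable $w_t\in\cw$. In the full subcategory of $\ck^\to\downarrow w$ on all the $a_t$ and $w_t$, the original diagram is cofinal, so this subcategory is $\mu$-filtered with colimit $w$. The $w_t$ span a cofinal full subcategory of it. Hence $w$ is a $\mu$-filtered colimit of the $w_t$, and it is a retract of one of them if it is $\mu$-presentable in $\cw$.
\end{rem}

Let $\lambda<\mu$ be regular cardinals. A \emph{$\mu$-club} over an object $X$ is a class of morphisms $A\to X$ with $\mu$-presentable domains which has two properties. It is closed under colimits of $\lambda$-indexed chains over $X$, and every morphism from a $\mu$-presentable object to $X$ factors through one of its members. The next lemma isolates the back-and-forth argument of \cite[3.1]{CR1}.

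\begin{lemma}\label{club}
Let $F$ be a functor between class-locally $\lambda$-presentable categories which preserves $\lambda$-filtered colimits and $\mu$-presentable objects. Let $\cx$ and $\cx'$ be $\mu$-clubs over $X$ and $FX$. Then the members of $\cx$ which $F$ sends into $\cx'$ form a $\mu$-club.
\end{lemma}
\begin{proof}
Closure under chains is clear. Given $A_0\to X$ with $A_0$ $\mu$-presentable, we construct a chain $(A_\alpha)_{\alpha\leq\lambda}$ of $\mu$-presentable objects over $X$, taking colimits at limit ordinals. Factor $FA_\alpha\to FX$ through a member $B_\alpha$ of $\cx'$. The object $X$ is a $\mu$-filtered colimit of $\mu$-presentable objects, and $F$ preserves this colimit. Hence there is $A_\alpha\to A_{\alpha+1}$ over $X$ whose image under $F$ factors as $FA_\alpha\to B_\alpha\to FA_{\alpha+1}$ over $FX$. After composing with a further morphism, we may assume $A_{\alpha+1}\in\cx$. Then $A_\lambda=\colim A_{\alpha+1}$ lies in $\cx$, and $FA_\lambda\cong\colim B_\alpha$ lies in $\cx'$.
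\end{proof}

\begin{theo}\label{nice}
Let $\ck$ be a class-locally $\lambda$-presentable model category whose weak factorization systems are class-$\lambda$-generated. Assume that the system (cofibrations, trivial fibrations) is $\mu$-bounded for a regular $\mu>\lambda$. Then the class $\cw$ of weak equivalences is closed under $\lambda$-filtered colimits and $\mu$-approximable. In particular, every class-combinatorial model category is nice.
\end{theo}
\begin{proof}
Let $\ci$ and $\cj$ be the generating classes. For the first assertion we adapt \cite[7.3]{D} and \cite[4.1]{RR}. Let $\cd$ be a small $\lambda$-filtered category and let $F_d:\ck\to\ck^\cd$ be left adjoint to evaluation at $d$. By adjunction, the morphisms $F_dj$ with $d\in\cd$ and $j\in\cj$ are $\lambda$-presentable and form a cone-coreflective class. So a pointwise weak equivalence in $\ck^\cd$ factors as $pk$, where $k$ is cellular for this class and $p$ is a pointwise fibration. The components of $k$ and the morphism $\colim k$ are trivial cofibrations. Hence $p$ is a pointwise trivial fibration. As $\ci$ consists of $\lambda$-presentable morphisms, $\colim p$ is a trivial fibration. Thus $\colim pk\in\cw$.

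For a morphism $f$, let $\cx_f$ be the class of squares $a\to f$ in which $a$ is a $\mu$-presentable weak equivalence. We have to show that $\cx_w$ is a $\mu$-club for $w\in\cw$, and closure under chains has just been proved. Write $w$ as
$$
X\xrightarrow{\quad j\quad}Z\xrightarrow{\quad p\quad}Y
$$
with $j$ $\cj$-cellular and $p$ a trivial fibration.

Given a square $a\to p$ with $a$ $\mu$-presentable, factor $a$ as a cofibration followed by a $\mu$-presentable trivial fibration $p'$. A lift factors the square through $p'$. So $\cx_p$ is a $\mu$-club.

For $j$ we use \cite[3.2]{RR}: if $\cj_0$ is a set of $\mu$-presentable morphisms in a locally $\mu$-presentable category, then each member of $\cof(\cj_0)$ is a $\mu$-directed colimit of $\mu$-presentable members of $\cof(\cj_0)$. A cellular presentation of $j$ uses a set $\cj_0\subseteq\cj$. It lies in a locally $\mu$-presentable full subcategory whose inclusion preserves colimits and $\mu$-presentable objects. So $\cx_j$ is a $\mu$-club.

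By \ref{club}, applied twice, the composable pairs of $\mu$-presentable weak equivalences form a $\mu$-club over the pair $(j,p)$. A square from a $\mu$-presentable $a:A\to B$ to $w$ gives a morphism $(\id_A,a)\to(j,p)$. Factoring it through this club and composing, we factor $a\to w$ through $\cx_w$. The last assertion follows from \ref{approx} with $\mu=\lambda^+$.
\end{proof}

We need the following form of Smith's recognition theorem. Parts (1) and (2) follow \cite[1.8]{B} and \cite[2.13]{CR2}.

\begin{propo}\label{smith}
Let $(\cc,\cc^\square)$ be a class-$\mu$-generated, $\mu$-bounded weak factorization system in a class-locally $\mu$-presentable category. Let $\cw\supseteq\cc^\square$ be closed under retracts and have the 2-out-of-3 property, and let $\cc\cap\cw$ be closed under pushout and transfinite composition. Suppose that $\cj\subseteq\cc\cap\cw$ is a class of $\mu$-presentable morphisms such that
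\begin{enumerate}
\item[(S)] every square from a $\mu$-presentable member of $\cc$ to a member of $\cw$ factors through a member of $\cj$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item $\cc\cap\cw=\cof(\cj)$.
\item $\cc$ and $\cw$ are the cofibrations and weak equivalences of a model structure if and only if $\cj$, or equivalently $\cc\cap\cw$, is cone-coreflective.
\item This model structure exists and is class-combinatorial if and only if $\cj$ is uniformly cone-coreflective.
\end{enumerate}
If $\cw$ is $\mu$-approximable, then {\rm(S)} holds for the class $\cj$ of all $\mu$-presentable members of $\cc\cap\cw$.
\end{propo}
\begin{proof}
For a $\mu$-presentable morphism $a$, let $a^c\in\cc$ be the left half of a bounded factorization. By lifting, every square from a member of $\cc$ to $a$ factors through $a^c\to a$. Since $a\in\cw$ implies $a^c\in\cw$, the last assertion follows.

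(1) Let $\ci$ be the generating class of $\cc$ and let $w\in\cc\cap\cw$. Run the small object argument for $\ci$ on $w$, but factor each member of an $\ci$-cover through $\cj$ by (S), and attach these members of $\cj$ instead. This is possible because the remaining morphism stays in $\cw$ at every stage. We obtain $w=pk$ with $k$ $\cj$-cellular and $p\in\ci^\square$. So $w$ is a retract of $k$.

For (2) and (3) we first observe:
\begin{enumerate}
\item[$(*)$] if $f=qw$ with $w\in\cw$ and $q\in\cj^\square$, then $f$ has a $\cj$-cover. If $w$ is $\nu$-presentable and $\mu\vartriangleleft\nu$, there is one with fewer than $\nu$ elements.
\end{enumerate}
Indeed, squares from $\cj$ to $f$ factor through $w\to f$. Write $w$ as a retract of a $\mu$-filtered colimit of $\mu$-presentable morphisms $a_t$, with a $\nu$-small diagram in the second case. Factor each $a_t^c\to w$ through some $j_t\in\cj$. The squares $j_t\to f$ form a cover.

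(2) If $\cj$ is cone-coreflective, then $(\cc\cap\cw,\cj^\square)$ is a weak factorization system by (1). The retract argument gives $\cj^\square\cap\cw=\cc^\square$, so we have a model structure. In a model structure, the factorizations show that $\cc\cap\cw$ is cone-coreflective. Finally, if $\cc\cap\cw$ is cone-coreflective, so is $\cj$, because its members have $\cj$-covers by $(*)$.

(3) Sufficiency follows from \ref{count} and \ref{up}. Conversely, choose $\nu\vartriangleright\mu$ for which $(\cc\cap\cw,\cj^\square)$ is $\nu$-bounded, and apply $(*)$.
\end{proof}

\section{Localizations with respect to functors}

Let $\ck$ be a model category. By a \emph{homotopy localization} we mean a functor $L:\ck\to\ck$ preserving weak equivalences, together with $\eta:\Id\to L$ such that all $L\eta_X$ and $\eta_{LX}$ are weak equivalences. An object $X$ is \emph{$L$-local} if $\eta_X$ is a weak equivalence. The class $\LEq(L)$ of \emph{$L$-equivalences} consists of the morphisms which $L$ sends to weak equivalences. An \emph{$L$-fibration} is a morphism with the right lifting property with respect to all cofibrations in $\LEq(L)$. The \emph{$L$-localization}, if it exists, is the model structure with the cofibrations of $\ck$ and the weak equivalences $\LEq(L)$.

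Two results of Stanculescu \cite[2.4, 1.1]{S} hold in every model category.

\begin{lemma}[Stanculescu]\label{stan}
A cofibration is an $L$-equivalence if and only if it has the left lifting property with respect to all fibrations between fibrant $L$-local objects. If {\rm(BF)} holds, the $L$-localization exists.
\end{lemma}

Now let $\ck$ be class-combinatorial and $L$ strongly class-accessible. Fix a regular $\lambda$ which witnesses both properties, and put $\mu=\lambda^+$. Let $\cj_L$ be the class of $\mu$-presentable cofibrations in $\LEq(L)$. For a $\mu$-presentable $f:X\to Y$, choose a square $Lf\to\hat f$ whose components are weak equivalences, where $\hat f:\hat X\to\hat Y$ is a fibration between $\mu$-presentable fibrant objects. Put
$$
P(f)=Y\times_{\hat Y}\hat X .
$$
By \ref{stan}, $\hat f$ and its pullback $P(f)\to Y$ are $L$-fibrations. Under (BF), the projection $P(f)\to\hat X$ is an $L$-equivalence, and therefore so is $X\to P(f)$.

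\begin{theo}\label{general}
Let $L$ be a strongly class-accessible homotopy localization on a class-combinatorial model category $\ck$.
\begin{enumerate}
\item $\LEq(L)$ is class-accessible and strongly accessibly embedded in $\ck^\to$, and the cofibrations in $\LEq(L)$ form the class $\cof(\cj_L)$.
\item The $L$-localization exists if and only if $\cj_L$, or equivalently $\cof(\cj_L)$, is cone-coreflective. It exists and is class-combinatorial if and only if $\cj_L$ is uniformly cone-coreflective.
\item Assume {\rm(BF)}. Then the $L$-localization is class-combinatorial if and only if there is a regular cardinal $\nu$ such that, for every $\mu$-presentable $f$, the object $P(f)$ is weakly equivalent in $\ck$ to a $\nu$-presentable object.
\end{enumerate}
\end{theo}
\begin{proof}
By \ref{nice}, $\LEq(L)$ is closed under $\lambda$-filtered colimits. For $w\in\LEq(L)$, the $\mu$-presentable weak equivalences form a $\mu$-club over $Lw$. Hence $\LEq(L)$ is $\mu$-approximable by \ref{club}. By \ref{stan}, its cofibrations are closed under pushout and transfinite composition. So (1) and (2) follow from \ref{approx} and \ref{smith}.

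(3) Suppose that the localization is class-combinatorial. Then there is a $\nu$ such that each $\mu$-presentable $f:X\to Y$ factors through a $\nu$-presentable $Z$ as a cofibration in $\LEq(L)$ followed by an $L$-fibration. A lift $Z\to P(f)$ is an $L$-equivalence between $L$-fibrations over $Y$. The two model structures have the same trivial fibrations, so this lift is a weak equivalence of $\ck$ by Ken Brown's lemma.

Conversely, let $\nu$ be given; we may assume $\mu\vartriangleleft\nu$. Call an object $P$ \emph{thin} if the weak equivalences $Z\to P$ with $Z$ $\nu$-presentable form a $\nu$-club. Closure under chains is automatic by \ref{nice}, so $\nu$-presentable objects are thin. We claim that thinness is invariant under weak equivalences. Let $w:P\to P'$ be a weak equivalence with $P$ or $P'$ thin. By \ref{nice} and \ref{club}, there is a $\nu$-club of squares $(Z\to Z')\to w$ in which three sides, and hence all four, are weak equivalences. Morphisms $A\to P$ and $A\to P'$ give squares $\id_A\to w$ and $(0\to A)\to w$. Factoring these through the club shows that both $P$ and $P'$ are thin.

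Thus $P(f)$ is thin for each $\mu$-presentable $f:X\to Y$. So $X\to P(f)$ factors through a weak equivalence $e:Z\to P(f)$ with $Z$ $\nu$-presentable. Factor $Z\to Y$ through a $\nu$-presentable object as a trivial cofibration followed by a fibration, and extend $e$ by lifting. In this way we may assume that $q:Z\to Y$ is a fibration.

Then $q$ is an $L$-fibration. Indeed, consider a square to $q$ from a cofibration $A\to B$ in $\LEq(L)$. In the model category of objects under $A$ and over $Y$, the object $B$ is cofibrant and $e$ is a weak equivalence between fibrant objects. Since $B$ maps to $P(f)$ in this category, it maps to $Z$.

Finally, $X\to Z$ is a $\nu$-presentable $L$-equivalence. By $(*)$ in the proof of \ref{smith}, $f$ has a $\cj_L$-cover with fewer than $\nu$ elements. Now (2) applies.
\end{proof}

\section{Localizations of small presheaves}

Throughout this section, $\ca$ is a simplicial category which is complete in the enriched sense, and $h_A=\ca(-,A)$. The category $\cp(\ca)$ is complete \cite{DL} and class-locally finitely presentable. Its projective model structure \cite{CD} is simplicial and left proper. It is generated by the morphisms $\partial\Delta_n\otimes h_A\to\Delta_n\otimes h_A$ and $\Lambda^k_n\otimes h_A\to\Delta_n\otimes h_A$. We call the objects $\Delta_n\otimes h_A$ \emph{free}. Every set of small presheaves lies in $\cp(\ca')\subseteq\cp(\ca)$ for a small full subcategory $\ca'$, and $\cp(\ca')$ is an ordinary presheaf category whose representables are the free objects. So, for an infinite $\theta$, the $\theta^+$-presentable objects are the colimits of diagrams of free objects with at most $\theta$ morphisms.

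For a small simplicial category $\cd$, let $[\cd,\ca]$ be the ordinary category of simplicial functors $\cd\to\ca$. It is complete. Each $G\in[\cd,\ca]$ gives a simplicial Quillen adjunction $G_!:\cp(\cd)\rightleftarrows\cp(\ca):G^*$, and $G_!$ is covariant in $G$. The \emph{size} of $\cd$, or of an object or a morphism of $\cp(\cd)$, is the total number of simplices involved. Our method is to write the morphisms of interest as $G_!g$ for a set of morphisms $g$, and to construct covers in the categories $[\cd,\ca]$.

We begin with a quantitative form of Freyd's lucid functors \cite{F}. Let $\ce$ be a complete category and $\nu$ an infinite cardinal. A functor $\Phi:\ce^{\op}\to\Set$ is \emph{$\nu$-generated} if all its elements are restrictions of at most $\nu$ fixed ones. It is \emph{$\nu$-lucid} if, in addition, the sieve $\{t:E'\to E\mid t^*x=t^*y\}$ is $\nu$-generated for all $E$ and all $x,y\in\Phi E$.

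\begin{lemma}\label{lucid}
The colimit of a diagram of representables with at most $\nu$ morphisms is $\nu$-lucid. If $\theta$ is infinite and $\nu^\theta=\nu$, then $\nu$-lucid functors are closed under limits of diagrams with at most $\theta$ morphisms.
\end{lemma}
\begin{proof}
A colimit of representables $\ce(-,E_s)$ as in the statement is $\nu$-generated. Let $x:E\to E_s$ and $y:E\to E_{s'}$ represent two elements. Then $t^*x=t^*y$ if and only if $xt$ and $yt$ extend to a cone over some zigzag from $s$ to $s'$. For each of the at most $\nu$ zigzags, a finite limit gives a universal such $t$. This proves the first claim.

The equalizer of $\varphi,\psi:\Phi\to\Psi$ is generated by the $t^*x$, where $x$ runs through generators of $\Phi$ and $t$ through generators of the sieve of $\varphi x$ and $\psi x$. The condition on sieves passes to subfunctors. A product of at most $\theta$ functors is generated by $\nu^\theta$ elements, obtained by choosing a generator in each factor and forming the product in $\ce$. Its sieves are intersections of at most $\theta$ sieves which are $\nu$-generated. They are generated by at most $\nu^\theta$ wide pullbacks.
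\end{proof}

\begin{lemma}\label{covers}
Let $\cd$ have size at most $\theta$, where $\theta$ is infinite.
\begin{enumerate}
\item If $V\in\cp(\cd)$ has size at most $\theta$, $\nu^\theta=\nu$ and $X\in\cp(\ca)$ is $\nu^+$-presentable, then the set of morphisms $G_!V\to X$ is a $\nu$-lucid functor of $G\in[\cd,\ca]$.
\item Let $g$ be a morphism of size at most $\theta$ in $\cp(\cd)$, and let $\cb\subseteq[\cd,\ca]$ be cone-coreflective. Then the class $\{G_!g\mid G\in\cb\}$ of $\theta^+$-presentable morphisms is cone-coreflective. It is uniformly so if all objects of $[\cd,\ca]$ have $\cb$-covers of a common bounded cardinality.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functor $G\mapsto\ca(Gd,A)_n$ is represented by
$$
d'\longmapsto A^{\Delta_n\times\cd(d',d)}.
$$
So $G\mapsto X(Gd)_n$ is a finite coproduct of representables when $X$ is free, and a colimit of at most $\nu$ representables when $X$ is $\nu^+$-presentable. Our functor is a limit of at most $\theta$ functors of this form, because $V$ is a colimit of at most $\theta$ free objects. Apply \ref{lucid}.

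(2) Given $f$, choose $\nu=\nu^\theta$ such that $f$ is $\nu^+$-presentable. If $f$ is $\theta^+$-presentable, take $\nu=2^\theta$. By (1) and \ref{lucid}, the set of squares $G_!g\to f$ is a $\nu$-generated functor of $G$. Restricting each generator along a $\cb$-cover gives a cover of $f$.
\end{proof}

Taking $\cd$ trivial and using \ref{count}, we see that the projective model structure is class-$\lambda$-combinatorial for each regular $\lambda>2^{\aleph_0}$ (cf.\ \cite[2.4]{CR2}).

Let $\cf$ be a class of cofibrations between cofibrant objects. A fibrant $Z$ is \emph{$\cf$-local} if $\hom(s,Z)$ is a weak equivalence for all $s\in\cf$. A morphism is an \emph{$\cf$-local equivalence} if $\hom(-,Z)$ sends its cofibrant approximation to a weak equivalence for all $\cf$-local $Z$. By left properness, a cofibration $g$ is an $\cf$-local equivalence if and only if $\hom(g,Z)$ is a trivial fibration for all $\cf$-local $Z$ \cite[A.3.7.1]{L}. Such cofibrations are therefore closed under pushout and transfinite composition. They include the \emph{horns} of each $s\in\cf$, that is, its pushout products with the inclusions $\partial\Delta_n\to\Delta_n$. A fibrant object is local if and only if it is injective with respect to all horns. A local equivalence between local objects is a weak equivalence (see \cite[3.2, 3.5, 3.6]{CR2}).

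\begin{defi}\label{pres}
A \emph{presentation} of $\cf$ is a set-indexed family $(\cd_i,s_i,\cb_i)$. Here $\cd_i$ is a small simplicial category, $s_i$ is a cofibration between cofibrant objects of $\cp(\cd_i)$, and $\cb_i\subseteq[\cd_i,\ca]$ is a replete full subcategory. We require that, up to isomorphism, $\cf$ consist of the morphisms $H_!s_i$ with $H\in\cb_i$.

The presentation is \emph{closed} if each $\cb_i$ is cone-coreflective and closed under $\kappa$-cofiltered limits for some regular $\kappa$. It is \emph{uniform} if, for each $i$, all objects of $[\cd_i,\ca]$ have $\cb_i$-covers of a common bounded cardinality.

A \emph{template} for the presentation is a triple $(\cd,U,g)$. It consists of a small simplicial category $\cd$, a set $U$ of pairs $(i,u:\cd_i\to\cd)$, and a cofibration $g$ in $\cp(\cd)$ which is a local equivalence for $\{u_!s_i\mid(i,u)\in U\}$. It has size at most $\theta$ if $\cd$, $U$ and $g$ do. A \emph{realization} of it is a $G\in[\cd,\ca]$ with $Gu\in\cb_i$ for all $(i,u)\in U$.
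\end{defi}

If $G$ is a realization, $G^*$ sends $\cf$-local objects to objects which are local for all the $u_!s_i$. By adjunction, the cofibration $G_!g$ is then an $\cf$-local equivalence. We show next that these cofibrations satisfy (S). The proof is a L\"owenheim--Skolem argument; elementary submodels are applied to filtrations of modules in a similar way in \cite{Co}.

\begin{lemma}\label{skolem}
Let $\theta$ be infinite and let $c$ be a $\theta^+$-presentable cofibration in $\cp(\ca)$.
\begin{enumerate}
\item We have $c\cong G_!g$ for a cofibration $g$ in some $\cp(\cd)$, where $\cd$ and $g$ have size at most $\theta$. If $c$ has a cofibrant domain, $g$ can be chosen to have one.
\item Let $\cf$ have a presentation in which all $\cb_i$ are cone-coreflective and all $\cd_i$ and $s_i$ have size at most $\theta$. Then each square $c\to w$ to an $\cf$-local equivalence factors through some $G_!g$, where $G$ realizes a template $(\cd,U,g)$ of size at most $\theta$.
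\end{enumerate}
\end{lemma}
\begin{proof}
Write the domain and codomain of $c$ as colimits of at most $\theta$ free objects. Write $c$, and also its domain if that is cofibrant, as a retract of a cell complex built from generating cofibrations.

For (2) we make further choices. Let $w:X\to Y$. The horns of $H_!s_i$ are the images under $H_!$ of the horns of $s_i$. So, by \ref{covers}, the horns of $\cf$ and the generating trivial cofibrations form a cone-coreflective class. The small object argument gives cellular morphisms $X\to X'$ and $Y\to Y'$ with local codomains. By lifting, $w$ extends to $w':X'\to Y'$, which is a weak equivalence. We fix the cellular presentations, including a pair $(i,H)$ for each horn used.

All these data lie in $\cp(\ca')$ for a small full subcategory $\ca'$ containing the images of the functors $H$. Let $\chi$ be a sufficiently large limit ordinal. Choose an elementary substructure $N$ of $(V_\chi,\in)$ of cardinality $\theta$ such that $\theta\cup\{\theta\}\subseteq N$, and such that $\ca'$, the family $(\cd_i,s_i)$, the given square and all the data above are elements of $N$. Every element of $N$ of cardinality at most $\theta$ is then a subset of $N$.

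Let $\cd$ consist of the objects of $\ca'$ lying in $N$, with $\cd(A,B)_n=\ca'(A,B)_n\cap N$. Let $G:\cd\to\ca$ be the inclusion. A presheaf $Z\in\cp(\ca')$ which belongs to $N$ gives a subpresheaf $Z^N\subseteq G^*Z$ of size at most $\theta$, defined by
$$
Z^N(A)_n=Z(A)_n\cap N .
$$
This construction is functorial for morphisms in $N$ and has the following properties.

(a) For a diagram $(Z_e)_{e\in\ce}$ in $N$, we have $(\colim_{\ce}Z_e)^N\cong\colim_{\ce\cap N}Z_e^N$. Indeed, colimits are computed in $\Set$. By elementarity, an element of the colimit lying in $N$ has a representative in $N$. Likewise, two representatives in $N$ of the same element are joined by a finite zigzag in $N$.

(b) We have $(\Delta_n\otimes h_A)^N=\Delta_n\otimes\cd(-,A)$. So, if $Z$ is the colimit of a diagram in $N$ of at most $\theta$ free objects, then $Z^N$ is the colimit of the same diagram in $\cp(\cd)$. In particular, $G_!Z^N\to Z$ is an isomorphism. For the same reason, each $H:\cd_i\to\ca'$ in $N$ factors as $Gu$, and $(-)^N$ sends the horns of $H_!s_i$ to the horns of $u_!s_i$.

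(c) If $v\in N$ is a weak equivalence between fibrant objects, so is $v^N$. Indeed, the Kan condition says that certain finite configurations of simplices have fillers. The same is true of the condition that a map of Kan complexes be a weak equivalence, expressed as lifting against $\partial\Delta_n\to\Delta_n$ up to relative homotopy. Configurations in $N$ have fillers in $N$.

By (a), a cell complex in $N$ indexed by an ordinal $\delta$ is sent to a cell complex indexed by the well-ordered set $\delta\cap N$. Its cells are described by (b). Thus $c^N$ is a cofibration, its domain is cofibrant if that of $c$ is, and $G_!c^N\cong c$. This proves (1).

For (2), let $U$ consist of the pairs $(i,u)$ coming from the horns attached at stages in $N$. Then $X^N\to X'^N$ and $Y^N\to Y'^N$ are built from trivial cofibrations and horns of the $u_!s_i$. By (c) and the 2-out-of-3 property, $w^N$ is a local equivalence for $\{u_!s_i\mid(i,u)\in U\}$. The ordinary small object argument in $\cp(\cd)$ factors $w^N$ as a cofibration $g$ of size at most $\theta$ followed by a trivial fibration. Now $(\cd,U,g)$ is a template realized by $G$. By lifting, $c^N\to w^N$ factors through $g$. Hence the given square factors as
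$$
c\cong G_!c^N\to G_!g\to G_!w^N\to w. \qedhere
$$
\end{proof}

It remains to find covers by realizations. We use a tower in the spirit of the construction of reflective factorization systems in \cite{CHK}.

\begin{theo}\label{closed}
Let $\ca$ be a complete simplicial category and let $\cf$ have a closed presentation. Then the left Bousfield localization of $\cp(\ca)$ with respect to $\cf$ exists. Its weak factorization systems are class-$\mu$-generated for some $\mu$, and its weak equivalences are class-accessible and strongly accessibly embedded. If the presentation is also uniform, the localization is class-combinatorial.
\end{theo}
\begin{proof}
Choose $\theta\geq2^{\aleph_0}$ bounding the sizes of all $\cd_i$ and $s_i$, and put $\mu=\theta^+$. Let $\cj$ consist of the morphisms $G_!g$, where $G$ realizes a template $(\cd,U,g)$ of size at most $\theta$. By \ref{skolem}, Proposition~\ref{smith} applies to $\cj$ and the $\cf$-local equivalences. Up to isomorphism, there is only a set of such templates. By \ref{covers}, it therefore suffices to show that the realizations of one template form a cone-coreflective class in $[\cd,\ca]$, with covers of bounded cardinality in the uniform case. The claim about weak equivalences then follows from \ref{nice} and \ref{approx}.

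We may assume $U\neq\emptyset$. Choose a regular $\kappa>\theta$ such that all $\cb_i$ are closed under $\kappa$-cofiltered limits. Choose a sequence $(i_\alpha,u_\alpha)_{\alpha<\kappa}$ in $U$ in which every member of $U$ occurs cofinally often. Fix a $\cb_i$-cover of each object of each $[\cd_i,\ca]$. For $(i,u)\in U$, restriction along $u$ preserves limits and has a right adjoint $u_*:[\cd_i,\ca]\to[\cd,\ca]$, since $\ca$ is complete.

Given $G_0\in[\cd,\ca]$, consider all towers $(G_\alpha)_{\alpha\leq\kappa}$ over $G_0$ obtained as follows. At limit ordinals take limits. Given $G_\alpha$, put $(i,u)=(i_\alpha,u_\alpha)$, pick a member $H_\alpha\to G_\alpha u$ of the fixed $\cb_i$-cover, and set
$$
G_{\alpha+1}=G_\alpha\times_{u_*(G_\alpha u)}u_*H_\alpha .
$$
There is only a set of these towers. If all the fixed covers have at most $\nu$ elements, with $\nu$ infinite, there are at most $\nu^\kappa$ towers, whatever $G_0$ is.

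By adjunction, $G_{\alpha+1}u_\alpha\to G_\alpha u_\alpha$ factors through $H_\alpha$. Hence, for each $(i,u)\in U$, the functor $G_\kappa u$ is the limit of the tower of those $H_\alpha$ for which $(i_\alpha,u_\alpha)=(i,u)$. This is a $\kappa$-cofiltered limit of members of $\cb_i$. So $G_\kappa$ is a realization.

Finally, let $G\to G_0$ be a morphism from a realization. Suppose that it has been lifted to $G_\alpha$, and put $(i,u)=(i_\alpha,u_\alpha)$. Since $Gu\in\cb_i$, the morphism $Gu\to G_\alpha u$ factors through some member $H_\alpha$ of the fixed cover. For this choice, $G\to G_\alpha$ lifts to $G_{\alpha+1}$. By induction, $G\to G_0$ factors through some $G_\kappa$. So the morphisms $G_\kappa\to G_0$ form the required cover.
\end{proof}

\begin{coro}\label{sets}
The left Bousfield localization of $\cp(\ca)$ exists with respect to every set of morphisms.
\end{coro}
\begin{proof}
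We may assume that the morphisms are cofibrations between cofibrant objects. By \ref{skolem}, write them as $(H_i)_!s_i$, and let $\cb_i$ consist of all retracts of $H_i$. The class presented in this way has the same local objects as the given set. Each $\cb_i$ is essentially small, hence cone-coreflective. Idempotents split in it, so $\cb_i^{\op}$ is accessible \cite[2.6]{AR}. For a large $\kappa$, the category $\cb_i^{\op}$ thus has $\kappa$-filtered colimits, and all its objects are $\kappa$-presentable. These colimits are preserved by the Yoneda embedding, and hence by every functor. So $\cb_i$ is closed in $[\cd_i,\ca]$ under $\kappa$-cofiltered limits.
\end{proof}

\begin{exam}
(1) Let $f$ be any cofibration of simplicial sets. The class $\{f\otimes h_A\mid A\in\ca\}$ has a closed uniform presentation with $\cd$ trivial and $\cb=[\cd,\ca]$. So the levelwise $f$-localization of $\cp(\ca)$ exists and is class-combinatorial. Nullifications were treated in \cite[3.15]{CR2}.

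(2) Suppose that the underlying category of $\cm=\ca^{\op}$ is locally presentable. Then $\cp(\ca)$ is the category of small functors $\cm\to\SSet$. Each $[\cd,\ca]^{\op}$ is locally presentable, being the category of algebras for a colimit-preserving monad on a power of $\cm$. An accessible, accessibly embedded subcategory of it is cone-reflective, and it is weakly reflective if it is also closed under products \cite[2.53, 4.8]{AR}. So a presentation is closed whenever all $\cb_i^{\op}$ are accessible and accessibly embedded. It is uniform if they are closed under products as well.
\end{exam}

We return to localizations with respect to functors.

\begin{theo}\label{pointed}
Let $\ca$ be a complete simplicial category and $L$ a strongly class-accessible homotopy localization on $\cp(\ca)$.
\begin{enumerate}
\item If {\rm(BF)} holds, the $L$-localization is class-combinatorial.
\item If $\ca$ is also cocomplete and has a zero object, the $L$-localization is class-combinatorial whenever it exists.
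\end{enumerate}
\end{theo}
\begin{proof}
We use the notation of Section 3 and put $\nu=2^\lambda$. By \ref{skolem}, every member of $\cj_L$ is isomorphic to some $G_!g$, where $g$ is a cofibration and $(\cd,g)$ is one of at most $\nu$ pairs of size at most $\lambda$. Let $f:X\to Y$ be $\mu$-presentable. By \ref{general}, it suffices to find a $\cj_L$-cover of $f$ with at most $\nu$ elements.

(1) Squares from $\cj_L$ to $f$ factor through the $L$-equivalence $w:X\to P(f)$. The object $P(f)$ is a pullback of $\mu$-presentable objects. So, by \ref{covers} and \ref{lucid}, the squares $G_!g\to w$ form a $\nu$-generated functor of $G$ for each pair $(\cd,g)$. By (S), each generator factors through a member of $\cj_L$. These members form the desired cover.

(2) Since the localization exists, $f$ has some $\cj_L$-cover. For each pair $(\cd,g)$, the squares $G_!g\to f$ form a $\nu$-generated functor of $G$. So the cover splits into at most $\nu$ families of the form
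$$
(G_i)_!g\to H_!g\to f\qquad(i\in I),
$$
where $(\cd,g)$ and $H_!g\to f$ are fixed, and the first square is induced by a morphism $G_i\to H$. It is enough to factor one such family through at most $\nu$ squares from $\cj_L$ to $f$.

Put $G=\coprod_{i\in I}G_i$ in $[\cd,\ca]$ and $c=G_!g$. The family factors through a square $c\to f$. However large $I$ is, $c$ is $\mu$-presentable, and hence so is $\hat c$. For $G'\in[\cd,\ca]$, let $\Phi(G')$ be the set of pairs consisting of a morphism $G'\to G$ and a diagonal filler of the composite square
$$
G'_!g\to c\to\hat c .
$$
The functor $\Phi$ is a finite limit of a representable functor and of functors as in \ref{covers}(1). So it has at most $\nu$ generators. Let $t_k:H_k\to G$ be their first components.

By \ref{stan}, each square $(G_i)_!g\to\hat c$ has a filler. So each injection $G_i\to G$ factors through some $t_k$. Partition $I$ accordingly into sets $I_k$, and put $G^k=\coprod_{i\in I_k}G_i$ and $c_k=G^k_!g$. The injection $G^k\to G$ factors through $t_k$. Hence the square $c_k\to c\to\hat c$ has a filler.

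Let $\gamma$ be the composite of $L$ with the functor to the homotopy category of $\cp(\ca)$. It inverts the components of $c\to\hat c$, so the square $\gamma c_k\to\gamma c$ has a filler. Since $[\cd,\ca]$ has a zero object, $G^k\to G$ has a retraction, and so does $c_k\to c$. Therefore the identity square of $\gamma c_k$ has a filler, which means that $\gamma c_k$ is invertible. Thus $c_k\in\cj_L$, and our family factors through the squares $c_k\to f$.
\end{proof}

We use two equivalent forms of Vop\v enka's principle (see \cite[Chapter 6]{AR}). The first says that in every sequence $(X_\alpha)$ of objects of a locally presentable category, indexed by all ordinals, there is a morphism $X_\alpha\to X_\beta$ for some $\alpha<\beta$. The second says that there is no proper class of graphs without morphisms between distinct members.

\begin{theo}\label{vp}
Let $\ca$ range over the complete simplicial categories such that the underlying category of $\ca^{\op}$ is locally presentable. The following are equivalent.
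\begin{enumerate}
\item Vop\v enka's principle holds.
\item For every $\ca$ and $\lambda$, the left Bousfield localization of $\cp(\ca)$ exists with respect to every class of cofibrations between $\lambda$-presentable cofibrant objects.
\item For every $\ca$, the $L$-localization of $\cp(\ca)$ exists for every strongly class-accessible homotopy localization $L$.
\end{enumerate}
If they hold and $\ca$ is cocomplete with a zero object, all the localizations in {\rm(3)} are class-combinatorial.
\end{theo}
\begin{proof}
Assume (1). Then every class $\cb$ of objects of $[\cd,\ca]$ is cone-coreflective. Otherwise, for some $G$, we could choose morphisms $H_\alpha\to G$ with $H_\alpha\in\cb$, one for each ordinal, none of which factors through an earlier one. This contradicts (1) in the locally presentable category $([\cd,\ca]\downarrow G)^{\op}$.

By \ref{skolem}(1), a class as in (2) has a presentation. The classes $\cb_i$ and the classes of realizations are cone-coreflective, so the first paragraph of the proof of \ref{closed} gives the localization. Likewise, $\cj_L$ is, up to isomorphism, a union of a set of classes $\{G_!g\mid G\in\cb\}$. So (3) follows from \ref{covers} and \ref{general}.

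If (1) fails, then both (2) and (3) fail by Example~\ref{rigid} below. The last assertion is \ref{pointed}(2).
\end{proof}

We do not know whether a weaker principle suffices for (3) when $\ca$ is required to have a zero object.

\section{Counterexamples}

Every class-locally finitely presentable category carries the \emph{trivial} model structure, whose weak equivalences are the isomorphisms. It is proper, and it is simplicial with discrete mapping spaces. It is class-$\omega$-combinatorial, its cofibrations being generated by all finitely presentable morphisms.

\begin{exam}\label{lattice}
Adjoin a largest element $\infty$ to the ordinals and put $\omega_\infty=\infty$. Let $\ck$ be the class of pairs $(a,b)$ with $a\geq\omega_b$, ordered componentwise. It has a least and a largest element, and joins and meets of non-empty sets are computed componentwise. The elements $(a,0)$ and $(\omega_b,b)$ of $\ck$ are finitely presentable when $a$, respectively $b$, is a successor or $\infty$. Every element is a join of a set of these. So $\ck$ is class-locally finitely presentable, and we give it the trivial model structure.

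The idempotent functor $L(a,b)=(\infty,b)$ is the join with $(\infty,0)$, so it is strongly class-$\omega$-accessible. Its equivalences are stable under all pullbacks. Thus all hypotheses of \cite[3.14]{CR2} hold. But for the finitely presentable morphism $f:(\omega,0)\to(\omega_{b+1},b+1)$ we get $P(f)=(\omega_{b+1},0)$, which is not $\omega_{b+1}$-presentable. By \ref{general}(3), the $L$-localization is not class-combinatorial. The proof in \cite{CR2} applies Lemma 2.3 of that paper, which needs a complete indexing category, to the category of $\lambda$-presentable objects of $\ck$.
\end{exam}

The remaining examples come from one construction. Let $\ca$ be a complete ordinary category, viewed as a simplicial category with discrete mapping spaces. Let $\Sigma$ be a class of its morphisms which is closed under composition with arbitrary morphisms on both sides. Assume that, for each $A$, the members of $\Sigma$ with codomain $A$ form a finitely generated sieve. Call $A$ \emph{fixed} if $\id_A\in\Sigma$. Let $\cs\subseteq\cp(\ca)$ consist of the presheaves with discrete values which send each member of $\Sigma$ to a map with at most one element in its image.

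The full subcategory $\cs$ is closed under filtered colimits, and it is reflective. To obtain the reflection $LX$, choose generators $x_i\in\pi_0X(A_i)$ of $\pi_0X$. Then identify $t^*x_i$ with $t'^*x_j$ for all $i,j$ and each of the finitely many generators $(t,t'):B\to A_i\times A_j$ of the sieve $\Sigma$ on $A_i\times A_j$. It follows that $L$ is a strongly class-$\omega$-accessible homotopy localization on $\cp(\ca)$.

Let $\cf$ consist of the morphisms $\partial\Delta_2\otimes h_A\to\Delta_2\otimes h_A$ and
$$
\partial\Delta_1\otimes h_A\to(\partial\Delta_1\otimes h_A)+_{\partial\Delta_1\otimes h_{B}}(\Delta_1\otimes h_{B})
\qquad\text{for $B\to A$ in $\Sigma$}.
$$
These are cofibrations between finitely presentable cofibrant objects. A fibrant $Z$ is $\cf$-local if and only if $Z\to\pi_0Z$ is a weak equivalence and $\pi_0Z\in\cs$. So the $\cf$-local equivalences are the $L$-equivalences.

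\begin{lemma}\label{support}
Let $R\in\ca$. Suppose that the injection $1\to1+h_R$ factors as an $L$-equivalence $1\to Z$ followed by an $L$-fibration. Let $Z_1\subseteq Z$ be the preimage of $h_R$, and let $T$ be the class of objects at which $Z_1$ is non-empty. Then $T$ is a sieve generated by a set of objects, and it contains every fixed object which maps to $R$. Moreover, each $A\in T$ admits a morphism $A\to A'$ in $\Sigma$ with $A'\in T$.
\end{lemma}
\begin{proof}
The first claim holds because $Z_1$ is small. If $A$ is fixed, the cofibration $1\to1+h_A$ is an $L$-equivalence, and lifting against it gives the second claim. Let $T'\subseteq T$ be the sieve of objects which admit a morphism in $\Sigma$ to a member of $T$. It is generated by a set too. Since $\ca$ has products, $T$ and $T'$ are small subpresheaves of $1$. The pushout $1+_{T'}T$ lies in $\cs$. So the surjection $Z\to1+_{T'}T$ factors through $LZ\cong1$, and hence $T'=T$.
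\end{proof}

\begin{exam}\label{gap}
Let $\ca$ be the ordered class
$$
0<1<\dots<\alpha<\dots\dots<\alpha^*<\dots<1^*<0^*,
$$
which consists of the ordinals followed by a reversed copy of them. Every subset has an infimum, so $\ca$ is complete. Let $\Sigma$ contain all morphisms except the identities of the $\alpha^*$. The sieve on $\alpha^*$ is generated by $(\alpha+1)^*$.

The $L$-localization of $\cp(\ca)$ does not exist. Otherwise, apply \ref{support} with $R=0^*$. The sieve $T$ contains all unstarred ordinals and is generated by a set, so it contains some $\beta^*$. For the least such $\beta$, there is no morphism in $\Sigma$ from $\beta^*$ to a member of $T$. This is a contradiction.

In view of \ref{general}, the cosolution-set condition in \cite[2.13, 3.10]{CR2} therefore does not follow from the other assumptions. Nor can closure under limits be omitted from \ref{closed}. Indeed, $\cf$ is presented by the classes $\ca$ and $\Sigma\subseteq\ca^\to$, and each $B\to A$ has a one-element $\Sigma$-cover, obtained by pulling back along the generator of the sieve on $A$.
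\end{exam}

\begin{exam}\label{single}
Keep $\ca$ and $\Sigma$ from \ref{gap}, and let $\cp_0$ be the category of small presheaves of sets on $\ca$. Let $\ck\subseteq\cp_0\times\{0<1\}$ consist of all pairs $(X,0)$ and of the pairs $(X,1)$ with $X\in\cs$. This full subcategory is reflective and closed under filtered colimits, hence class-locally finitely presentable. Give it the trivial model structure.

The local objects for the single morphism $s:(\emptyset,0)\to(\emptyset,1)$ are the pairs $(X,1)$. So $(X,0)\to(Y,0)$ is an $s$-local equivalence if and only if $X\to Y$ is an $L$-equivalence. If the localization with respect to $s$ existed, we could factor $(1,0)\to(1+1,0)$ in it. This would give $1\to Z\to1+1$ with $LZ\cong1$, where the second morphism has the right lifting property with respect to all $1\to1+h_\alpha$. The proof of \ref{support} uses only these properties, so we reach the contradiction of \ref{gap}. Thus \ref{sets} does not extend to all proper simplicial class-combinatorial model categories.
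\end{exam}

\begin{exam}\label{trees}
For each infinite cardinal $\kappa$, take the tree of binary sequences of length at most $\kappa$, ordered so that extensions are smaller. Call the sequences of length $\kappa$ \emph{leaves} and the others \emph{inner nodes}. Let $\ca$ be the disjoint union of these trees with a least and a largest element adjoined. It is complete and cocomplete. Let $\Sigma$ contain all morphisms except the identities of inner nodes. The sieve on an inner node is generated by its two immediate extensions.

The $L$-localization exists. Indeed, any morphism $f$ lies in $\cp(\ca')$, where $\ca'$ consists of a set of the trees and the two adjoined elements. The reflection $r:\ca\to\ca$ onto $\ca'$ sends the other trees to the largest element, and it preserves $\Sigma$. So $r^*$ preserves fibrations, trivial fibrations and $L$-local objects. By \ref{stan}, its left adjoint $r_!$ preserves $\cj_L$. Each square $j\to f$ factors through $r_!j$, which lies in $\cp(\ca')$. Up to isomorphism, $\cp(\ca')$ has only a set of $\mu$-presentable morphisms. Hence $\cj_L$ is cone-coreflective.

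Now apply \ref{support} to the root $R$ of the $\kappa$-th tree. Then $T$ contains all $2^\kappa$ leaves of this tree. It contains no inner node, because a shortest one would contradict the last claim of \ref{support}. So $Z$ needs at least $2^\kappa$ generators, although $1\to1+h_R$ is finitely presentable. Since $\kappa$ is arbitrary, the localization is not class-combinatorial. Thus the zero object cannot be omitted from \ref{pointed}(2).
\end{exam}

\begin{exam}\label{rigid}
Suppose that Vop\v enka's principle fails. Choose graphs $X_\alpha$, one for each ordinal, with no morphisms between distinct ones. View each ordinal as a graph by means of the relation $<$. Let $\cm$ be the locally presentable category of pairs of graphs, and put
$$
\ca=\cm^{\op},\qquad A_\alpha=(X_\alpha,\alpha),\qquad B_\alpha=(\emptyset,\alpha).
$$
All arrows below are written in $\cm$. For $Y\in\cm$, let $\rho(Y)\leq\infty$ be the supremum of the $\alpha$ such that $B_\alpha$ maps to $Y$. Let $Y\to Y'$ belong to $\Sigma$ if $\rho(Y)=\infty$, or if $Y'$ receives a morphism from $B_{\rho(Y)+1}$ or from $A_{\rho(Y)}$. Since $\rho$ is monotone, $\Sigma$ is closed under composition on both sides. Its members with domain $Y$ are generated by $\id_Y$ in the first case, and by two coproduct injections in the second. Each $A_\alpha$ is fixed, because $\rho(A_\alpha)=\alpha$.

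Suppose that the $L$-localization exists, and apply \ref{support} with $R$ the initial object of $\cm$. Then $T$ contains all the $A_\alpha$ and is generated by a set. So there are $\beta\neq\beta'$ such that some $Y\in T$ maps to both $A_\beta$ and $A_{\beta'}$. Choose such a $Y$ with $\rho(Y)$ least; we have $\rho(Y)\leq\beta$. There is a morphism $Y''\to Y$ in $\Sigma$ with $Y''\in T$, and $\rho(Y'')=\rho(Y)$ by minimality. Since $B_{\rho(Y)+1}$ does not map to $Y$, the object $A_{\rho(Y)}$ does. Hence $X_{\rho(Y)}$ maps to both $X_\beta$ and $X_{\beta'}$, which is impossible. So $\cp(\ca)$ has no localization with respect to $L$, and none with respect to $\cf$. This completes the proof of \ref{vp}.
\end{exam}

\end{document}
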